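\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Hfour}{\textup{(H$_4$)}}

\begin{document}

\title[Linearity and Companionability]{Linearity and Companionability for the Expansion of an Arbitrary Theory by a Reduct}
\author{Claude}
\date{Autonomous unpublished manuscript}
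\subjclass[2020]{Primary 03C10; Secondary 03C45, 03C64}

\begin{abstract}
Let $T$ be any complete, model complete theory, and let $T_0$ be a reduct in which algebraic closure has the exchange property. We determine when the expansion of $T$ by a predicate for an elementary substructure of the reduct has a model companion, for every $T_0$ that expands a group and every strongly minimal $T_0$ that is not disintegrated. The companion exists exactly when $T_0$ is linear and d'Elb\'ee's definability condition holds. No tameness is assumed of $T$. The negative direction rests on a second result: pseudolinearity implies linearity in every pregeometric theory, and for every type of SU-rank one in a simple theory. This was proved by Hrushovski for stable theories and by Toma\v{s}i\'c and Wagner for $\omega$-categorical simple theories. Our proof is a dimension count and uses no group configuration.

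\smallskip
\noindent\textbf{Keywords.} model companion, generic reduct, pregeometry, pseudolinearity, one-basedness
\end{abstract}

\maketitle

\section{Introduction}

Chatzidakis and Pillay showed in \cite{CP98} that a theory eliminating $\exists^\infty$ can be given a generic unary predicate. The question becomes harder when the predicate is required to name a substructure for a part of the language. D'Elb\'ee \cite{E21} found sufficient conditions for such a \emph{generic reduct} to exist, and Kruckman, Tran and Walsberg \cite{KTW21} found sufficient conditions in the wider setting of interpolative fusions. Block Gorman \cite{BG23} obtained a necessary and sufficient condition in one case, that of a divisible subgroup of an ordered group in an o-minimal theory, and pointed out that a characterization for generic reducts in general was missing. This paper gives one for all pregeometric reducts that carry a group structure, over an arbitrary ambient theory.

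Let $T$ be a complete, model complete $\calL$-theory. Let $D$ be an infinite $\emptyset$-definable set, and let $\calD$ be an $\calL_0$-structure on $D$ whose basic relations and functions are $\emptyset$-definable in $T$. We call the theory $T_0$ of $\calD$ the \emph{reduct}. We assume that $T_0$ is \emph{pregeometric}, meaning that its algebraic closure operator $\cl$ has the exchange property. Let $T_S$ be $T$ together with axioms saying that a new predicate $S$ names a $\cl$-closed subset of $D$. Requiring $S$ to be an elementary substructure of $\calD$, or to be dense and codense, does not affect the model companion (Remark \ref{variants}).

The definability condition of \cite{E21} is the following.
\begin{itemize}
\item[\Hfour] For each $\calL$-formula $\varphi(x,z)$, with $x$ ranging over $D^n$, there is an $\calL$-formula $\theta(z)$ such that, for $b$ in a model $M$ of $T$, we have $M\models\theta(b)$ if and only if $\varphi(x,b)$ has a solution in an elementary extension of $M$ that is $\cl$-independent over $D(M)$.
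\end{itemize}
We call $T_0$ \emph{linear} if every plane curve can be described by a single parameter, once independent auxiliary parameters are allowed (Definition \ref{curves}). For strongly minimal theories this is local modularity.

\begin{theoremA}[Theorem \ref{main}]\label{A}
Suppose that $T_0$ expands a group, or that $T_0$ is strongly minimal and not disintegrated. Then $T_S$ has a model companion if and only if $T_0$ is linear and \Hfour\ holds.
\end{theoremA}

Most of the argument needs no hypothesis on $T_0$ beyond exchange. We call $T_0$ \emph{connected} if any two independent elements lie in a common circuit of $\cl$. We call it \emph{one-based} if every Morley sequence, in the sense of $\cl$, is independent from its base over its first term. Every modular pregeometry is one-based, and one-basedness implies linearity.

\begin{theoremA}[Theorems \ref{negative}, \ref{positive} and \ref{necessary}]\label{B}
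Let $T_0$ be any pregeometric reduct.
\begin{enumerate}
\item If $T_S$ has a model companion, then $T_0$ is linear.
\item If $T_0$ is one-based and \Hfour\ holds, then $T_S$ has a model companion.
\item If $T_0$ is one-based and connected, and $T_S$ has a model companion, then \Hfour\ holds.
\end{enumerate}
\end{theoremA}

Theorem \ref{A} follows once we show that linear expansions of groups are one-based (Theorem \ref{groups}). For arbitrary pregeometries, Theorem \ref{B} stops short of an equivalence. We do not claim that linearity always implies one-basedness, or that \Hfour\ is necessary without connectedness.

The following expansions have a model companion:
\begin{itemize}
\item a locally modular strongly minimal theory, by an elementary substructure;
\item the theory of $(\R,<,+,1,\pi x|_{(-1,1)})$, by an elementary substructure, although its pregeometry is not modular.
\end{itemize}
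The following do not:
\begin{itemize}
\item any theory, by an elementary substructure of a definable pregeometric field;
\item the theory of $(\R,<,+,1,\pi x)$, by an elementary substructure of $(\R,<,+,1,\pi x|_{(-1,1)})$.
\end{itemize}
In each case the ambient theory is taken in a language in which it is model complete.

When $T_0$ is not linear, a model companion would force a finite bound on the number of parameters needed to describe the curves through certain points. The existence of such a bound for all plane curves is known as \emph{pseudolinearity}. To prove Theorem \ref{B}(1), we show that the only possible bound is one.

\begin{theoremA}[Theorem \ref{growth} and Corollary \ref{simple}]\label{C}
Every pseudolinear pregeometric theory is linear. Moreover, let $D$ be the set of realizations of a type of SU-rank one in any simple theory. Suppose that there is $k\in\mathbb N$ such that
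\[
\SU(\Cb(ab/B))\le k\quad\text{whenever } a,b\in D\text{ and }\SU(ab/B)=1 .
\]
Then this holds with $k=1$.
\end{theoremA}

The rest of this section contains background and definitions. Section \ref{linearity} concerns $T_0$ alone. There we prove Theorem \ref{C} and the one-basedness of linear groups. Section \ref{companions} proves Theorems \ref{A} and \ref{B}, beginning with the negative direction, and Section \ref{examples} treats the examples.

\subsection{Background}
D'Elb\'ee proved that $T_S$ has a model companion if \Hfour\ holds, $\cl$ is modular, $T_0$ is model complete, and infinite closed sets are models of $T_0$ \cite{E21}. Without modularity, he axiomatized existential closedness relative to the extensions that we call free. Our Lemmas \ref{richexists} and \ref{ecfree} adapt that argument, with axioms modeled on the lovely pairs of Berenstein and Vassiliev \cite{BV10}. The new ingredient in Theorem \ref{B}(2) is Lemma \ref{allfree}.

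Block Gorman proved a conjecture of Walsberg for o-minimal $T$ and a pure ordered group $\calD$. In that case the companion exists if and only if every definable family of local endomorphisms has finitely many germs \cite{BG23}. Example \ref{pi} shows that this criterion fails for other reducts, even when $T$ is o-minimal. Chini showed that \Hfour\ suffices for generic endomorphisms of a definable vector space \cite{C25}, and obtained a converse in an o-minimal setting \cite{C26}. Our notion of linearity is a form, for plane curves, of the weak local modularity studied in \cite{BV10,BV12}.

Hrushovski proved that pseudolinear minimal types in stable theories are linear (\cite{H86}; see \cite[Chapter 5]{P96}). His proof builds a group acting on the type and then finds a field. Toma\v{s}i\'c and Wagner \cite{TW03} used the group configuration for simple theories to obtain the result under $\omega$-categoricity. To our knowledge, the case of general simple theories, sometimes called the pseudolinearity conjecture, has remained open. Our proof lets the parameters of a curve themselves move along curves. It is reminiscent of the argument in universal algebra that an algebra whose operations commute with a Mal'cev operation satisfies the term condition.

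\subsection*{Notation}
We work in a monster model $\U$ of $T$, and regard small models as elementary substructures of $\U$. Elements of $D$ are treated as singletons. Dimension $\dim(a/B)$, independence of a tuple, and the relation $a\perp_B C$ of independence over $B$ all refer to $\cl$. In these expressions a model $M$ stands for $D(M)$. We write $a\equiv_B a'$ for equality of $\calL_0$-types over $B$.

\subsection{Preliminaries}
We constantly use the \emph{extension property} of algebraic independence: for every small tuple $a$ and small sets $B,C$, there is $a'\equiv_B a$ with $a'\perp_B C$. A \emph{Morley sequence} over $B$ is an infinite sequence of finite tuples that is $\calL_0$-indiscernible and independent over $B$. By extension, Ramsey's theorem and compactness, every finite tuple begins a Morley sequence over $B$.

\begin{defn}\label{curves}
Let $p=(x,y)$ be an independent pair of elements of $D$.
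\begin{enumerate}
\item A \emph{curve through $p$} is a finite tuple $c$ from $D$ such that $x$ and $y$ are interalgebraic over $c$ and do not lie in $\cl(c)$.
\item A \emph{description} of such a curve is a pair $(A,s)$ of finite tuples from $D$ with
\[
A\perp pc\qquad\text{and}\qquad \dim(p/As)=\dim(p/Asc)=1 .
\]
The \emph{degree} of the curve is the least length of $s$ in a description.
\item We write $\delta(x,y)$ for the supremum of the degrees of the curves through $p$, or $0$ if there is no such curve.
\end{enumerate}
The theory $T_0$ is \emph{linear} if $\delta\le 1$, \emph{pseudolinear} if $\delta$ has a finite bound, and \emph{connected} if there is a curve through every independent pair. It is \emph{one-based} if $\dim(a_1/a_0)=\dim(a_1/B)$ for every Morley sequence $(a_i)_{i<\omega}$ over any set $B$.
\end{defn}

Since $(\emptyset,c)$ is a description and $p$ is independent, the degree of a curve is a positive integer. The definitions are symmetric in $x$ and $y$. Every curve $c$ through $p$ satisfies
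\begin{equation}\label{codim}
\dim(c/p)=\dim(c)-1 .
\end{equation}

An $\calL_0$-formula $\psi(x;z)$ is \emph{thin in $x=(x_1,\dots,x_n)$} if it is a finite disjunction of formulas, each of which has boundedly many solutions in some $x_i$ when all the other variables are fixed. A tuple is dependent over $B$ exactly when it satisfies a thin formula with parameters in $B$.

For $b$ in a model $M$, an $\calL$-formula $\varphi(x,b)$ is \emph{broad} if it has a solution in $\U$ that is independent over $M$. By compactness, it fails to be broad exactly when
\begin{equation}\label{cover}
M\models\exists z\,\forall x\,\big(\varphi(x,b)\to\psi(x;z)\big)\quad\text{for some $\psi$ thin in $x$.}
\end{equation}
So broadness does not depend on $M$, and it is a type-definable condition on $b$. Condition \Hfour\ says that it is definable.

\section{Curves and Linearity}\label{linearity}

We first relate the degree of a curve to the number of independent points on it. If $c$ is a curve through $p$, then $p_1,\dots,p_n$, with $p_i=(x_i,y_i)$, are \emph{independent copies of $p$ over $c$} if $p_i\equiv_c p$ for all $i$ and $x_1,\dots,x_n$ are independent over $c$. Independent copies over a curve $c'\supseteq c$ are also independent copies over $c$.

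\begin{lem}\label{copies}
Let $c$ be a curve of degree $k$ through $p$.
\begin{enumerate}
\item If $p_1,\dots,p_n$ are independent copies of $p$ over $c$, then any $k$ or fewer of the $y_i$ are independent over $x_1,\dots,x_n$.
\item There is a curve $c'\supseteq c$ through $p$ such that any independent copies $p_1,\dots,p_n$ of $p$ over $c'$ satisfy $\dim(y_1,\dots,y_n/x_1,\dots,x_n)\le k$.
\item Every curve $c_0\subseteq c$ through $p$ has degree at least $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, after reindexing, $y_1\in\cl(x_1,\dots,x_n,y_2,\dots,y_l)$ for some $l\le k$. Put $A=(x_2,\dots,x_n)$ and $s=(y_2,\dots,y_l)$. Then $A\perp p_1c$ and $s\subseteq\cl(Ac)$. Thus $(A,s)$ describes $c$ as a curve through $p_1$, although $|s|<k$.

(2) Take a description $(A,s)$ with $|s|=k$, and let $c'=cAs$. Write $\bar x=(x_1,\dots,x_n)$ and $\bar y=(y_1,\dots,y_n)$. Since $y_i\in\cl(Asx_i)$, we have $\dim(\bar y/A\bar x)\le k$. Also $A\perp c$ and $\bar x$ is independent over $Ac$, so $A\perp c\bar x$. As $\bar y\subseteq\cl(c\bar x)$, this gives $\dim(\bar y/\bar x)=\dim(\bar y/A\bar x)$.

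(3) Let $(A,s)$ describe $c_0$. By extension we may assume that $As\perp_{c_0p}c$. Since $p\perp_{c_0}c$, we get $pAs\perp_{c_0}c$. Hence $A\perp pc$ and $\dim(p/Asc)=1$, so $(A,s)$ describes $c$.
\end{proof}

By (1), two independent copies of $p$ over a curve of degree at least two have total dimension $4$. In particular, one-based theories are linear.

\begin{lem}\label{transfer}
If $u,v,w$ are independent and there is a curve through $(v,w)$, then $\delta(u,v)=\delta(u,w)$.
\end{lem}

\begin{proof}
Choose a curve $e$ through $(v,w)$ with $e\perp_{vw}u$. By \eqref{codim},
\[
\dim(e/uv)=\dim(ew/uv)=1+\dim(e/vw)=\dim(e),
\]
so $e\perp uv$. Let $c$ be a curve through $(u,v)$. Replacing it by a conjugate over $uv$, we may assume that $c\perp_{uv}e$. Then $e\perp uvc$, and $ce$ is a curve through $(u,w)$.

If $(A,s)$ describes $ce$, then $Ae\perp uvc$, $v\in\cl(ew)\subseteq\cl(Aesu)$, and $u\notin\cl(Aesc)$. So $(Ae,s)$ describes $c$. This proves $\delta(u,v)\le\delta(u,w)$, and the reverse inequality follows by symmetry.
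\end{proof}

\subsection{The case that some curve has degree at least two}

In a field, if $x$, $c_1$ and $c_2$ are generic polynomials in $t$ of the same positive degree, then $y=c_1x+c_2$ has larger degree. The next proof shows that this growth is forced by dimension alone.

\begin{thm}\label{growth}
If $\delta(x,y)\ge2$, then $\delta(x,y)=\infty$.
\end{thm}

\begin{proof}
Suppose that $\delta(x,y)=k$ with $2\le k<\infty$. By Lemma \ref{copies}(3), there is a curve $c=(c_1,\dots,c_m)$ through $(x,y)$, of degree at least two, no proper subtuple of which is a curve through $(x,y)$. Then $\{x,y,c_1,\dots,c_m\}$ is a circuit. Any two of its elements are independent, and the remaining elements form a curve through them. Put
\[
z=(z_0,\dots,z_m)=(x,c_1,\dots,c_m).
\]
This tuple is independent, and $y\in\cl(z)$.

Choose $t\notin\cl(z)$ with $t\equiv_x y$. Then $\delta(t,x)=k$. By Lemma \ref{transfer}, also $\delta(t,y)=k$ and $\delta(t,z_j)=k$ for all $j$.

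\smallskip
\emph{Step 1: making $z$ a function of $t$.} For $j=0,\dots,m$, choose a curve $B_j$ of degree $k$ through $(t,z_j)$, with $B_j\perp_{tz_j}zB_0\cdots B_{j-1}$. Let $B=B_0\cdots B_m$. By \eqref{codim},
\[
\dim(B/t)=\dim(Bz/t)=(m+1)+\sum_j(\dim(B_j)-1)=\sum_j\dim(B_j).
\]
So $t,B_0,\dots,B_m$ are mutually independent. Moreover, $z$ and $y$ lie in $\cl(Bt)$.

Apply Lemma \ref{copies}(2) in turn to the pairs $(t,z_0),\dots,(t,z_m),(t,y)$, starting from $B$ and enlarging the tuple each time. All curves through these pairs have degree at most $k$. At the last stage, if $y$ is algebraic over the tuple constructed so far, simply adjoin $y$. We obtain a finite $B^*\supseteq B$ with $t\notin\cl(B^*)$.

\smallskip
\emph{Step 2: evaluating at $k+1$ points.} For $i=1,\dots,k+1$, choose
\[
(t^i,z^i,y^i)\equiv_{B^*}(t,z,y)
\]
so that $F=(t^1,\dots,t^{k+1})$ is independent over $B^*$. Write $z^i=(x^i,c^i)$. By the choice of $B^*$, each \emph{column} $(z_j^1,\dots,z_j^{k+1})$ has dimension at most $k$ over $F$, and so does $(y^1,\dots,y^{k+1})$. We claim the following.
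\begin{enumerate}
\item[(a)] Any $k$ entries of a column form a basis of that column over $F$.
\item[(b)] The $k(m+1)$ coordinates of $z^1,\dots,z^k$ are independent over $F$.
\item[(c)] $y^{k+1}\in\cl(F,y^1,\dots,y^k)$.
\end{enumerate}
Statement (a) follows from Lemma \ref{copies}(1) applied to $B_j$. The $j$th column lies in $\cl(FB_j)$, and the $B_j$ are mutually independent over $F$, so (a) gives (b). By (b), the elements $y^1,\dots,y^k$ are independent over $F$, which gives (c).

\smallskip
\emph{Step 3: the contradiction.} Let
\[
E=(F,\;x^1,\;y^1,\;c^2,\dots,c^k,\;x^3,\dots,x^k).
\]
Since $k\ge2$, statement (b) applies to $x^2$. It gives
\[
x^2\notin\cl(Ec^1),\qquad \dim(c^1/E)=\dim(c^1/x^1y^1)=m-1 .
\]
Put $p=(x^{k+1},y^{k+1})$ and $e=c^{k+1}$. By (a), over $E$ the tuple $e$ is interalgebraic with $c^1$, and $x^{k+1}$ is interalgebraic with $x^2$. All of $y^1,\dots,y^k$ lie in $\cl(Ex^2)$, so $y^{k+1}$ does too, by (c). Therefore
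\[
\dim(e/E)=m-1,\qquad \dim(p/E)=\dim(p/Ee)=1 .
\]
Choose $p'\equiv_{Ee}p$ with $p'\perp_{Ee}p$. Then $pp'$ has dimension $2$ over each of $E$, $Ee$ and $e$. It follows that $\dim(e/pp')\ge\dim(e/Epp')=m-1$, while $\dim(epp')=m+2$. Hence $\dim(pp')\le3$.

On the other hand, $(p,e)$ has the same type as $((x,y),c)$, so $e$ is a curve of degree at least two through $p$. Lemma \ref{copies}(1) gives $\dim(pp')=4$, a contradiction.
\end{proof}

So far we have used only that $\cl$ is an automorphism-invariant pregeometry with the extension property. The results above therefore hold for algebraic closure on a type of SU-rank one in a simple theory, where dimension is SU-rank. We use the basic facts on canonical bases from \cite{W00}.

\begin{cor}\label{simple}
Let $D$ be the set of realizations of a type of SU-rank one over $\emptyset$ in a simple theory. The ranks $\SU(\Cb(p/B))$, for $p\in D^2$ and $\SU(p/B)=1$, are either all at most $1$ or unbounded.
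\end{cor}

\begin{proof}
Let $(p_i)_{i<\omega}$ be a Morley sequence in the Lascar strong type of $p$ over $B$, and let $e=\Cb(p/B)$. The $p_i$ are independent and of rank one over $e$, and $e$ is bounded over a finite initial segment of the sequence. Thus
\begin{equation}\label{cb}
\SU(p_0,\dots,p_{n-1})=n+\SU(e)\quad\text{for all large }n .
\end{equation}
If $B$ is a curve through $p$, then $\SU(e)$ equals its degree. Indeed, one inequality follows from \eqref{cb} and Lemma \ref{copies}(1). The other follows by taking a Morley sequence over the tuple $c'$ of Lemma \ref{copies}(2), which is also a Morley sequence over $B$.

Now let $B$ be arbitrary and suppose that $\SU(e)\ge2$. The ranks $\SU(p_n/p_0\cdots p_{n-1})$ are nonincreasing and lie in $\{1,2\}$, so \eqref{cb} gives $\SU(p_0p_1)=4$. In particular, neither coordinate is constant along the sequence, so neither is algebraic over $B$. For large $n$, the tuple $c=p_0\cdots p_{n-1}$ is therefore a curve through $p_n$, and $\Cb(p_n/c)$ is interbounded with $e$. So $c$ has degree at least two, and Theorem \ref{growth} applies.
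\end{proof}

This proves Theorem \ref{C}. The proof also shows that in SU-rank one our notion of linearity is the usual one.

\subsection{The case that every curve has degree one}

In SU-rank one, the implication we need is known.

\begin{fact}[\cite{dPK03,V03}; see {\cite[Chapter 2]{P96}} for the strongly minimal case]\label{rankone}
In a linear theory of SU-rank one, $\Cb(a/B)$ is bounded over $a$ for every tuple $a$ and set $B$.
\end{fact}

All terms of a Morley sequence have the same canonical base, so such a theory is one-based in our sense. Canonical bases need not exist in a general pregeometric theory. For groups we use translations instead. Group operations on tuples are coordinatewise.

\begin{lem}\label{increments}
Suppose that $T_0$ is linear and expands a group. Let $a=(a_1,\dots,a_n)$ and $s$ be finite tuples, with $\dim(a/s)=1$ and no $a_j$ in $\cl(s)$. Then there is a finite $s'\supseteq s$ with $\dim(a/s')=1$ and the following property:
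\begin{itemize}
\item[$(*)$] whenever $b\equiv_{s'}b'\equiv_{s'}a$ and $b\perp_{s'}b'$, both $b^{-1}\cdot b'$ and $b'\cdot b^{-1}$ have dimension one.
\end{itemize}
\end{lem}

\begin{proof}
By invariance it suffices to consider $b=a$. Fix $j\ge2$ and write $(x,y)=(a_1,a_j)$. Choose $u,v$ independent over $as$. Then $(s,u,v)$ is a curve through the independent pair $(u\cdot x,v\cdot y)$, and it has degree one. Enlarge it to $s'$ by Lemma \ref{copies}(2).

Let $b'\equiv_{s'}a$ with $b'\perp_{s'}a$, and write $(x',y')=(b'_1,b'_j)$. The elements $u,v$ are independent over $(a,b')$, so
\[
3\ge\dim(u\cdot x,\;v\cdot y,\;u\cdot x',\;v\cdot y')=2+\dim(x^{-1}\cdot x',\;y^{-1}\cdot y').
\]
Since $x^{-1}\cdot x'\notin\cl(\emptyset)$, we get $y^{-1}\cdot y'\in\cl(x^{-1}\cdot x')$. This conclusion persists when $s'$ is enlarged with $\dim(a/s')=1$. Repeat the construction for each $j$, and then with translations on the right.
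\end{proof}

\begin{thm}\label{groups}
If $T_0$ is linear and expands a group, then $T_0$ is one-based.
\end{thm}

\begin{proof}
Suppose that $(s_i)_{i<\omega}$ is a Morley sequence over $B$ with $\dim(s_1/s_0)>\dim(s_1/B)$. We may replace $B$ by a finite independent subset over which $s_0$ has the same dimension. For $F\subseteq B$, let
\[
f(F)=\dim(s_1/Fs_0)-\dim(s_1/Bs_0)=\dim(B/Fs_0)-\dim(B/Fs_0s_1).
\]
Then $f(\emptyset)>0$ and $f(B)=0$. Choose $F$ maximal with $f(F)>0$, and let $a=(a_1,\dots,a_n)$ enumerate $B\setminus F$. For each $j$,
\[
0<f(F)=f(F)-f(Fa_j)=\dim(a_j/Fs_0)-\dim(a_j/Fs_0s_1).
\]
So $a_j\in\cl(Fs_0s_1)\setminus\cl(Fs_0)$ and $f(F)=1$. Consequently $\dim(a/Fs_0)=1$.

Adjoin $F$ to each $s_i$, and stretch the sequence to a length greater than $|\calL_0|+\aleph_0$ in cardinality. We then have:
\begin{itemize}
\item the $s_i$ are mutually independent over $Fa$;
\item $\dim(a/s_i)=1$, and no coordinate of $a$ lies in $\cl(s_i)$;
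\item $a\subseteq\cl(s_is_j)$ for $i\ne j$.
\end{itemize}
Enlarge each $s_i$ by Lemma \ref{increments} so that it has property $(*)$. By extension, the enlargements can be chosen to preserve these three conditions. Indiscernibility will not be needed again.

For finite tuples $X,Y$, let $I(X;Y)=\dim(X/F)+\dim(Y/F)-\dim(X,Y/F)$. This quantity is monotone in both arguments. We have
\[
\dim(s_i/F)=\dim(s_i/Fa)+n-1,\qquad \dim(s_is_j/F)=\dim(s_i/Fa)+\dim(s_j/Fa)+n
\]
for $i\neq j$, so $I(s_i;s_j)=n-2$.

Let $s=\bigcup_i s_i$. Choose $b^i\equiv_{s_i}a$ so that the first coordinates $b^i_1$ are independent over $s$. For $i\ne j$,
\begin{equation}\label{info}
I(b^i;b^j)\le I(s_ib^i;s_jb^j)=I(s_i;s_j)=n-2 .
\end{equation}

Let $C$ consist of $s$ and all the quotients $b^i_1\cdot(b^0_1)^{-1}$. Over $C$, the whole family $(b^i)_i$ has dimension one, and no $b^i_1$ is algebraic. Choose $(c^i)_i\equiv_C(b^i)_i$, independent from $(b^i)_i$ over $C$. By the definition of $C$, the element $h=(b^i_1)^{-1}\cdot c^i_1$ does not depend on $i$. By $(*)$, each tuple $(b^i)^{-1}\cdot c^i$ lies in $\cl(h)$, a set of size at most $|\calL_0|+\aleph_0$. So two of these tuples are equal, say those with indices $i\ne j$. Then
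\[
q:=b^i\cdot(b^j)^{-1}=c^i\cdot(c^j)^{-1}.
\]
The two families are independent over $C$, so $q\subseteq\cl(C)$. Now $\dim(b^i,b^j/s)=2$ and $\dim(b^i,b^j/sq)\ge\dim(b^i,b^j/C)=1$, whence $\dim(q/s)\le1$.

Finally, put $g=b^i\cdot a^{-1}$ and $g'=b^j\cdot a^{-1}$. Each has dimension one by $(*)$. As $a\subseteq\cl(s)$, we have $\dim(g,g'/s)=2$, and therefore $(g,g')\perp s$. Since $q=g\cdot(g')^{-1}$, it follows that $\dim(q)=\dim(q/s)\le1$. Thus $\dim(b^i,b^j/F)\le n+1$, and $I(b^i;b^j)\ge n-1$. This contradicts \eqref{info}.
\end{proof}

\section{The Model Companion over an Arbitrary Theory}\label{companions}

We call models $(M,S)$ of $T_S$ \emph{pairs}. Since $T$ is model complete, $(M',S')$ extends $(M,S)$ exactly when $M\preccurlyeq M'$ and $S'\c@empty\cap D(M)=S$. The union of a chain of pairs is a pair. So if $T_S$ has a model companion, its models are the existentially closed pairs.

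An extension is \emph{free} if $M\perp_S S'$. If $x$ is a tuple from $D(M')$ with $x\perp M$, then $(M',\cl(Sx))$ is a free extension of $(M,S)$. Free extensions are closed under composition and under unions of chains.

\subsection{The case that $T_0$ is not linear}

\begin{lem}\label{collapse}
Let $(M,S)$ be an existentially closed pair, and let $p\in D(M)^2$ be an independent pair with $\delta(p)\ge2$. Then $p$ is dependent over $S$.
\end{lem}

\begin{proof}
Suppose that $p$ is independent over $S$. Choose a curve $c$ of degree at least two through $p$, with $c\perp_p M$. Then $S\perp pc$.

We claim that $\cl(Sc)\cap D(M)=S$. Suppose that $d\notin S$ lies in this intersection. Since $c\perp_{Sp}M$, we have $d\in\cl(Sp)$. Take a finite $A\subseteq S$ with $d\in\cl(Ac)\cap\cl(Ap)$. Then $A\perp pc$ and $\dim(p/Ad)=\dim(p/Adc)=1$. So $c$ has degree one, a contradiction. This proves the claim.

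It follows that $(M',\cl(Sc))$ extends $(M,S)$, for any $M'\succcurlyeq M$ containing $c$. In this extension $p$ satisfies a thin formula with parameters in the predicate. By existential closedness the same holds in $(M,S)$, contrary to our assumption.
\end{proof}

\begin{thm}\label{negative}
If $T_0$ is not linear, then $T_S$ has no model companion.
\end{thm}

\begin{proof}
Suppose that $T^*$ is a model companion, and fix $p$ with $\delta(p)\ge2$. By Lemma \ref{collapse}, in every model of $T^*$, every realization of the $\calL_0$-type of $p$ is dependent over the predicate. By compactness there is $k$ such that it is always dependent over at most $k$ elements of the predicate.

By Theorem \ref{growth}, there is a curve $c$ through $p$ of degree greater than $k$. Take a model $M$ containing $pc$, and extend $(M,\cl(c))$ to a model $(M^*,S^*)$ of $T^*$. Then $\dim(p/s)\le1$ for some $s\subseteq S^*$ with $|s|\le k$. Neither coordinate of $p$ lies in $S^*$, so $\dim(p/sc)\ge1$. Hence $(\emptyset,s)$ describes $c$, a contradiction.
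\end{proof}

\subsection{The case that $T_0$ is one-based}

We first describe the pairs that will be the models of the companion. One-basedness is not used until Lemma \ref{allfree}.

\begin{defn}
A pair $(M,S)$ is \emph{rich} if the following holds. Let $\varphi(x,w,b)$ be a formula over $M$ that is broad in the variables $(x,w)$, let $\psi(w;u,v)$ be thin in $w$, and let $m$ be a tuple from $D(M)$. Then $\varphi(x,w,b)$ has a solution in $M$ such that $x\subseteq S$ and $\neg\psi(w;m,v)$ holds for every $v\subseteq S$. Either of $x,w$ may be empty, and if $w$ is empty the last condition is omitted.
\end{defn}

\begin{lem}\label{richexists}
Every pair has a rich free extension.
\end{lem}

\begin{proof}
Given a pair $(M,S)$ and a broad formula $\varphi(x,w,b)$ over $M$, take a solution $(x,w)$ in some $M'\succcurlyeq M$ that is independent over $M$. Put $S'=\cl(Sx)$. The extension is free, and $w$ is independent over $MS'$. In every later free extension $(M'',S'')$, the tuple $w$ remains independent over $MS''$. So this solution meets the requirement permanently, for all $\psi$ and all $m$ from $D(M)$. Treat all broad formulas over $M$ in succession, and then repeat the process $\omega$ times.
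\end{proof}

\begin{rmk}\label{variants}
In a rich pair, both $S$ and its complement meet every infinite $\calL(M)$-definable subset of $D$. As $S$ is algebraically closed in $\calD$, it is an elementary $\calL_0$-substructure by the Tarski--Vaught test. By Lemma \ref{richexists}, adding to $T_S$ axioms true in all rich pairs does not change its universal consequences, and so does not change its model companion. This applies to the axioms saying that $S$ is an elementary substructure. It also applies to the theory $T_{\mathcal G}$ of \cite{BG23}, where $\calD$ is an ordered divisible abelian group and $S$ is a dense and codense divisible subgroup.
\end{rmk}

\begin{lem}\label{ecfree}
A rich pair is existentially closed in each of its free extensions.
\end{lem}

\begin{proof}
Let $(M',S')$ be a free extension of a rich pair $(M,S)$. Let $a\in D(M')^n$ satisfy an $\calL(M)$-formula $\varphi$. It suffices to find a solution $a^*$ of $\varphi$ in $M$ such that, for each $j$, we have $a^*_j\in S$ if and only if $a_j\in S'$.

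Let $w$ be a maximal subtuple of $a$ that is independent over $MS'$. Choose finite tuples $s\subseteq S$, $x\subseteq S'$ and $m\subseteq D(M)$ such that:
\begin{itemize}
\item $x$ is independent over $S$, and $m$ is independent over $S$;
\item $a\subseteq\cl(smxw)$;
\item every coordinate of $a$ that lies in $S'$ lies in $\cl(sx)$.
\end{itemize}
By freeness, $(x,w)$ is independent over $M$. By exchange, each $j$ falls under one of the following cases.
\begin{enumerate}
\item[(i)] $a_j\in S'$, and $a_j\in\cl(sx)$.
\item[(ii)] $a_j\in\cl(smx)\setminus S'$, and $m$ is dependent over $sxa_j$.
\item[(iii)] $a_j\notin\cl(smx)$, so $a_j\notin S'$, and $w$ is dependent over $smxa_j$.
\end{enumerate}
For each $j$ choose a thin formula witnessing the stated dependence. Let $\chi(a,x,w)$ be the conjunction of these formulas with $\varphi(a)$, and let $\psi$ be the disjunction of those from case (iii), with variables in place of $s$.

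The formula $\exists a\,\chi(a,x,w)$ is broad. By richness, $\chi$ has a solution $(a^*,x^*,w^*)$ in $M$ such that $x^*\subseteq S$ and $\neg\psi(w^*;m,v)$ for all $v\subseteq S$. In case (i), $a^*_j\in\cl(sx^*)\subseteq S$. In case (ii), $a^*_j\notin S$ because $m$ is independent over $S$. In case (iii), $a^*_j\notin S$ by the choice of $w^*$.
\end{proof}

\begin{lem}\label{allfree}
If $T_0$ is one-based, then every extension of a rich pair is free.
\end{lem}

\begin{proof}
Suppose that $(M',S')$ is a non-free extension of a rich pair $(M,S)$. Take $a\in D(M)^n$ of minimal length that is independent over $S$ and dependent over $S'$. Then $n\ge2$, the tuple $a_{<n}=(a_1,\dots,a_{n-1})$ is independent over $S'$, and $a_n\in\cl(sa_{<n})$ for some finite $s\subseteq S'$.

Let $d$ be the second term of a Morley sequence over $s$ that begins with $a$. One-basedness gives $\dim(d/a)=n-1$. Since $\dim(d)=\dim(a)=n$, also $\dim(a/d)=n-1$. Replacing $d$ by a conjugate over $as$, we may assume that $d_{<n}$ is independent over $M'$. Then $\dim(d/M)=n-1$. The closed set $S''=\cl(S'd_{<n})$ contains $d$, and $S''\cap D(M)=S$.

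Let $Q=\{e\in D(M)^n:e_{<n}\subseteq S\}$. If $\chi$ belongs to the $\calL_0$-type of $d$ over $D(M)$, then $\exists x_n\,\chi(x_1,\dots,x_n)$ is broad. By richness, $\chi$ has a solution in $Q$. So this type extends to a global $\calL_0$-type $q$ that is finitely satisfiable in $Q$.

Put $d^0=d$, and let $d^{i+1}$ realize $q$ over $D(M)d^0\cdots d^i$. By finite satisfiability in $D(M)$, this is a Morley sequence over $D(M)$. One-basedness gives $\dim(d^1/d)=n-1$. Since $d^1_{<n}$ is independent over $Md$, we conclude that
\[
d^1_n\in\cl(d\,d^1_{<n}).
\]
Also $a$ is dependent over $d^1$, because $d^1\equiv_a d$.

These two facts are witnessed by formulas of $q$, so they hold with some $e\in Q$ in place of $d^1$. The first gives $e_n\in S''\cap D(M)=S$, and hence $e\subseteq S$. The second then says that $a$ is dependent over $S$, a contradiction.
\end{proof}

\begin{thm}\label{positive}
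If $T_0$ is one-based and \Hfour\ holds, then the rich pairs form an elementary class, and their theory is the model companion of $T_S$.
\end{thm}

\begin{proof}
Under \Hfour, richness is an axiom scheme. Every pair embeds in a rich pair by Lemma \ref{richexists}. Rich pairs are existentially closed by Lemmas \ref{ecfree} and \ref{allfree}, so their theory is model complete by Robinson's test.
\end{proof}

\begin{thm}\label{necessary}
If $T_0$ is one-based and connected, and $T_S$ has a model companion $T^*$, then \Hfour\ holds.
\end{thm}

\begin{proof}
Suppose that \Hfour\ fails for $\varphi(x,z)$, where $x=(x_1,\dots,x_n)$. The types of the parameters $b$ for which $\varphi(x,b)$ is broad form a closed set that is not open. Thus there are parameters $b^i$, for $i$ in some index set, and an ultrafilter on that set, such that no $\varphi(x,b^i)$ is broad but the limit of the types of the $b^i$ lies in this closed set.

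For each $i$, choose a model $N_i$ containing $b^i$, a tuple $w^i\in D^n$ independent over $N_i$, and a model $N'_i$ containing $N_iw^i$. Extend $(N_i',D(N_i))$ freely to a rich pair, and then to a model $(M_i,S_i)$ of $T^*$. By Lemma \ref{allfree} the whole extension is free. Therefore
\begin{equation}\label{gap}
\text{$w^i$ is independent over $S_i$, and every solution of $\varphi(x,b^i)$ is dependent over $S_i$.}
\end{equation}

Let $(M,S,b,w)$ be the ultraproduct of the structures $(M_i,S_i,b^i,w^i)$. Then $(M,S)\models T^*$, no $w_j$ lies in $S$, and $\varphi(x,b)$ is broad. Let $a$ be a solution independent over $M$. By connectedness and extension, choose curves $e_j$ through $(w_j,a_j)$ with $e_j\perp_{w_ja_j}Mae_1\cdots e_{j-1}$. For $e=e_1\cdots e_n$, equation \eqref{codim} gives
\[
\dim(e/M)=\dim(ea/M)=n+\sum_j(\dim(e_j)-1)=\sum_j\dim(e_j).
\]
So $e\perp M$, and $(M',\cl(Se))$ extends $(M,S)$ for any $M'\succcurlyeq M$ containing $ae$.

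Choose formulas $\chi_j(w_j;a_j,e_j)$, thin in the first variable, witnessing that $w_j\in\cl(a_je_j)$. The extension satisfies
\[
\exists x\;\exists v_1\cdots v_n\subseteq S\;\Big(\varphi(x,b)\wedge\bigwedge_j\chi_j(w_j;x_j,v_j)\Big).
\]
By existential closedness, so does $(M,S)$. By \L o\'s's theorem, so does some $(M_i,S_i)$, with $b^i,w^i$ in place of $b,w$. This gives a solution $x$ of $\varphi(x,b^i)$ with $w^i\subseteq\cl(S_ix)$, which contradicts \eqref{gap}.
\end{proof}

We can now prove the characterization, in a form slightly more general than Theorem \ref{A}.

\begin{thm}\label{main}
Suppose that $T_0$ expands a group, or that $T_0$ is connected and has SU-rank one. Then $T_S$ has a model companion if and only if $T_0$ is linear and \Hfour\ holds. In that case the models of the companion are the rich pairs.
\end{thm}

\begin{proof}
An expansion of a group is connected, since $y\cdot x^{-1}$ is a curve through any independent pair $(x,y)$. By Theorem \ref{groups} and Fact \ref{rankone}, linearity and one-basedness are equivalent in both cases. Now apply Theorems \ref{negative}, \ref{positive} and \ref{necessary}.
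\end{proof}

A strongly minimal theory that is not disintegrated has a circuit of size at least three, and hence a curve through some independent pair. All independent pairs have the same type, so the theory is connected. This completes the proof of Theorem \ref{A}.

\section{Examples}\label{examples}

\subsection{The case that $\calD$ is a field}

\begin{cor}
If $T_0$ is a pregeometric expansion of a field, then $T_S$ has no model companion, whatever $T$ is.
\end{cor}

\begin{proof}
Take $x,c_1,c_2$ independent, and let $y=c_1x+c_2$. Any two independent copies of $(x,y)$ over $(c_1,c_2)$ determine $c_1$ and $c_2$, so they have total dimension $4$. By Lemma \ref{copies}(2), this curve has degree at least two. Apply Theorem \ref{negative}.
\end{proof}

This covers algebraically closed, real closed, $p$-adically closed and pseudofinite fields, as well as all o-minimal expansions of real closed fields.

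\subsection{The case that $\calD$ is a vector space}

Vector spaces are modular, and hence linear. So any $T$ with an infinite $\emptyset$-definable vector space has a generic subspace if and only if \Hfour\ holds. For an ordered $\Q$-vector space in an o-minimal theory, the theorem of \cite{BG23} therefore identifies \Hfour\ with the condition on germs of endomorphisms. More generally, we obtain the following monotonicity.

\begin{cor}
Let $T_0$ be as in Theorem \ref{main}, and let $T'$ be a model complete reduct of $T$ in which $\calD$ is still $\emptyset$-definable. If $T_S$ has a model companion, then so does $T'_S$.
\end{cor}

\begin{proof}
By compactness, \Hfour\ holds for $\varphi$ exactly when a single thin formula witnesses \eqref{cover} for every $b$ such that $\varphi(x,b)$ is not broad. This condition involves only $\varphi$ and $\calD$, so it passes from $T$ to $T'$.
\end{proof}

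\subsection{The case of elementary pairs}

\begin{cor}\label{pairs}
Let $T$ be complete, model complete and pregeometric, and suppose that it eliminates $\exists^\infty$. If $T$ expands a group or has SU-rank one, then the theory of elementary pairs of models of $T$ has a model companion if and only if $T$ is linear. For strongly minimal $T$, the companion exists if and only if $T$ is locally modular.
\end{cor}

\begin{proof}
Take $T_0=T$. The formula $\exists^\infty x_1\cdots\exists^\infty x_n\,\varphi(x,z)$ witnesses \Hfour. Apply Theorems \ref{negative} and \ref{positive}, together with Theorem \ref{groups}, Fact \ref{rankone} and Remark \ref{variants}.
\end{proof}

The last example uses a structure of Loveys and Peterzil \cite{LP93}, whose pregeometry is not modular.

\begin{ex}\label{pi}
Let $T$ be the theory of the ordered $\Q(\pi)$-vector space $\R$ with a constant for $1$. Let $\calD$ be its reduct $(\R,<,+,1,\pi x|_{(-1,1)})$.

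The theory $T_0$ is linear. Indeed, let $c$ be a curve through $(x,y)$. Then $y=g(x)$ for an $\calL_0(c)$-definable function $g$, which is affine near $x$ with some slope $\lambda\in\Q(\pi)$. Multiplication by $\lambda$ is $\emptyset$-definable in $\calD$ near $0$. So if $x'\notin\cl(cx)$ is sufficiently close to $x$, then $y=g(x')+\lambda(x-x')\in\cl(x,x',g(x'))$. Thus $A=x'$ and $s=g(x')$ describe $c$. By Corollary \ref{pairs}, the elementary pairs of models of $T_0$ have a model companion, in any definitional expansion in which $T_0$ is model complete.

In contrast, $T_S$ has no model companion. Consider
\[
\varphi(x,y,b):\qquad 0<x<b\ \wedge\ y=\pi x .
\]
If $b<n$ for some $n\in\mathbb N$, then every solution satisfies $y=n\,\pi(x/n)\in\cl(x)$, so the formula is not broad.

Suppose instead that $b\in M$ is positive infinite. Choose a positive infinite $a$ that is smaller than every positive infinite element of $M$. Let $O$ be the set of finite elements of $\U$. Then $a$ and $\pi a$ are $\Q$-linearly independent modulo $M+O$. Every $\Q$-linear map $\eta:\U\to O$ that vanishes on $M+O$ gives an $\calL_0$-automorphism $\mathrm{id}+\eta$ fixing $M$, and the values $\eta(a),\eta(\pi a)\in O$ can be prescribed freely. Hence $(a,\pi a)$ is $\cl$-independent over $M$, and the formula is broad. The set of positive infinite elements is not definable, so \Hfour\ fails and Theorem \ref{main} applies.

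Every definable family of local endomorphisms in $T$ has finitely many germs. Thus, for reducts other than a pure group, the obstruction to a model companion need not be visible in germs at the identity.
\end{ex}

\end{document}
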